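# A short proof of global regularity for the one-dimensional Euler-alignment system with misalignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miao, Tan and Xue proved global regularity for the periodic one-dimensional Euler-alignment system with a kernel that is strongly singular at the origin and may be negative at long range. We give a short, self-contained proof, including local existence and uniqueness, that treats all orders $0<\alpha<2$ at once. A two-point maximum principle bounds the density in $C^\beta$ for a small $\beta>0$, and one commutator identity turns this into Sobolev bounds. The proof needs neither differentiability nor monotonicity of the kernel. For $\alpha>1$ it lowers the required regularity from $s>5/2$ to $s>\alpha+1/2$.

## 1. Introduction

### The theorem

On $\mathbb T=\mathbb R/\mathbb Z$ consider

$$
\rho_t+(\rho u)_x=0,\qquad 
u_t+uu_x=\mathrm{p.v.}\!\int_{\mathbb R}\phi(z)\big(u(x+z)-u(x)\big)\rho(x+z)\,dz. \tag{1}
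$$

We assume only that $\phi$ is even and measurable, and that for some $\alpha\in(0,2)$, $a_0>0$ and $c_1\ge1$,

$$
\frac{1}{c_1|z|^{1+\alpha}}\le\phi(z)\le\frac{c_1}{|z|^{1+\alpha}}\quad(0<|z|\le a_0),\qquad \int_{|z|>a_0}|\phi(z)|\,dz<\infty. \tag{K}
$$

Set

$$
Lf(x)=\mathrm{p.v.}\!\int_{\mathbb R}\phi(z)\big(f(x)-f(x+z)\big)\,dz,\qquad G=u_x-L\rho .
$$

The force in (1) equals $uL\rho-L(\rho u)$, with the principal value taken in distributions. So (1) is the system

$$
\rho_t+(\rho u)_x=0,\qquad u_t+uG+L(\rho u)=0. \tag{2}
$$

**Theorem 1.** *Assume (K), and let $s>s_*:=\max\{\frac32,\alpha+\frac12\}$. Suppose that*

$$
\rho_0\in H^s,\qquad \min\rho_0>0,\qquad u_0\in H^{s+1-\alpha},\qquad G_0:=u_0'-L\rho_0\in H^{s-\alpha/2}.
$$

*Then (1) has a global solution with these data such that $\rho>0$ and, for every $T>0$,*

$$
\begin{gathered}
\rho\in C([0,T];H^s)\cap L^2(0,T;H^{s+\alpha/2}),\\
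u\in C([0,T];H^{s+1-\alpha}),\qquad G\in C([0,T];H^{s-\alpha/2}).
\end{gathered}\tag{3}
$$

*The solution is unique in $C([0,T];H^s\times H^{s+1-\alpha})$. If the data are $C^\infty$, so is the solution.*

### Previous results

For $\phi=c|z|^{-1-\alpha}$, global regularity was proved by Do, Kiselev, Ryzhik and Tan [8] for $\alpha<1$, and by Shvydkoy and Tadmor [14] for $\alpha\ge1$. The proof in [8] uses the modulus of continuity method of Kiselev, Nazarov and Volberg [9]. Kiselev and Tan [10] extended it to more general interactions.

Shvydkoy and Tadmor [15] gave a shorter proof for the pure power kernel with $\alpha<1$. It quotes Silvestre's Hölder regularity theorem [16] and a separate local theory. An and Ryzhik [1] treated positive, mildly singular kernels by proving a regularity theorem of that type through an oscillation iteration. The recent results on unidirectional flows [12, 17] concern the pure power kernel and propagate two moduli of continuity simultaneously.

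For kernels with misalignment, the best result I know is that of Miao, Tan and Xue [13, Theorem 1.1]. They assume (K) together with the following:

- $\phi\in C^4(\mathbb R\setminus\{0\})$, with bounds on four derivatives;
- $\phi$ is nonincreasing on $(0,a_0]$;
- $s>3/2$ if $\alpha\le1$, and $s>5/2$ if $\alpha>1$.

Their "smooth solution" is the strong solution of [13, Theorem 3.1], whose regularity is included in (3). Thus Theorem 1 contains their theorem.

Their proof propagates a piecewise defined, three-parameter modulus of continuity for $\rho$, and a second one for $\rho_x$ when $\alpha>1$. Their local theory uses derivative estimates for the symbol of $L$, refined Kato–Ponce inequalities, and a commutator estimate for $\sqrt{C+L}$.

### What is new

The main contribution is a simpler proof. It has two main steps.

1. At a pair of points where the $C^\beta$ seminorm of $\rho$ is attained, every unfavourable term is either bounded or at most $C\beta$ times the dissipation. Taking $\beta$ small gives a Hölder bound (Section 3).
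2. Any positive Hölder exponent suffices to close the Sobolev estimates (Section 4). The same estimates give local existence and continuity in time.

No modulus of continuity has to be designed, no maximum principle for $\rho_x$ or $\rho_{xx}$ is needed, and there are no cases in $\alpha$. We quote no regularity theorem, local existence theorem or commutator estimate. The weaker hypotheses on $\phi$ and $s$ are by-products.

Several ideas are borrowed.

- The quantity $G$ comes from [3]. Writing its primitive as a function of the cumulative mass is as in Leslie and Tan [11]. A comparison principle for the cumulative mass appears, for a related equation, in [2].
- The lower bounds on the dissipation are nonlinear maximum principles in the sense of Constantin and Vicol [5]. Propagation of a small Hölder exponent was used for critical SQG by Constantin, Tarfulea and Vicol [4].
- Parts (b) and (c) of Lemma 4 are power-law counterparts of a one-sided estimate in [8] and of the bound on the velocity increment by the dissipation in [13].
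- The dyadic passage from Hölder to higher regularity is in the spirit of Constantin and Wu [6]. We use the Córdoba–Córdoba identity [7] with weight $\rho$, as is also done in [17].

### Notation

Functions on $\mathbb T$ are identified with periodic functions on $\mathbb R$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb T)$, $\bar f$ for the mean of $f$, and

$$
[f]_\gamma=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\gamma},\qquad 0\le\gamma\le1 .
$$

Throughout, $r=s-\alpha/2$. Since $s_*\ge1+\alpha/2$, we have $r>1$.

## 2. Transport structure, uniqueness and density bounds

### The operator

Let $k(z)=\phi(z)$ for $|z|\le a_0$, and $k(z)=|z|^{-1-\alpha}$ otherwise. Then

$$
c_1^{-1}|z|^{-1-\alpha}\le k(z)\le c_1|z|^{-1-\alpha}\quad\text{for all }z\neq0,
$$

and $\phi-k\in L^1(\mathbb R)$. Hence $L=A+B$, where $B$ has norm at most $2\|\phi-k\|_{L^1}$ on every $L^p$ and every $H^\sigma$, and

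$$
Af(x)=\int_0^\infty k(z)\big(2f(x)-f(x+z)-f(x-z)\big)\,dz. \tag{4}
$$

All the misalignment is contained in the bounded operator $B$.

The symbol of $A$ is $\int_{\mathbb R}k(z)(1-\cos2\pi nz)\,dz$, which is comparable to $|n|^\alpha$ by scaling. So $L:H^{\sigma+\alpha}\to H^\sigma$ is bounded for every $\sigma$. If $f\in H^\sigma$ with $\sigma>\alpha+\frac12$, then $\sum|n|^\alpha|\hat f(n)|<\infty$. In that case (4) converges absolutely and $Af$ is continuous.

### Two transported functions

In Sections 2 and 3, $(\rho,u)\in C([0,T];H^s\times H^{s+1-\alpha})$ is any solution of (2) with data as in Theorem 1. By Sobolev embedding, $\rho_x$, $u_x$, $G$ and $\rho_t$ are continuous. Along the particle paths $\dot x=u(x,t)$ we have $\dot\rho=-\rho u_x$, so $\rho>0$. The mean $\bar\rho$ is conserved.

Let $\theta_0$ be the mean-zero periodic primitive of $\rho_0-\bar\rho$, and put

$$
\theta=\theta_0-\int_0^t\rho u\,d\tau,\qquad m=\bar\rho x+\theta,\qquad \psi=u-L\theta .
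$$

By (2),

$$
m_x=\rho,\qquad m_t=-u\rho,\qquad \psi_x=G,\qquad \psi_t=-uG .
$$

In particular $G_t+(uG)_x=0$. Moreover, $m$ and $\psi$ are $C^1$ and constant along particle paths. Since $m_0=m(\cdot,0)$ is a diffeomorphism of $\mathbb R$, we get $\psi=\Psi(m)$ with $\Psi=\psi(\cdot,0)\circ m_0^{-1}$. Thus

$$
u=L\theta+\Psi(m),\qquad G=F(m)\rho,\qquad\text{where } F=\Psi'=(G_0/\rho_0)\circ m_0^{-1}. \tag{5}
$$

The functions $\Psi$ and $F$ are determined by the data. The function $F$ is $\bar\rho$-periodic, and it is locally $H^1$ because $r>1$.

Set $K=1+2\|\phi-k\|_{L^1}+\|F\|_\infty$. Then (5) gives

$$
u_x=A\rho+b,\qquad \|b\|_\infty\le K\|\rho\|_\infty,\qquad \|G\|_\infty\le K\|\rho\|_\infty, \tag{6}
$$

where $b=B\rho+G$. Also $G_x=F(m)\rho_x+F'(m)\rho^2$, so the change of variable $dm=\rho\,dx$ gives

$$
\|G_x\|\le K\|\rho_x\|+\|\rho\|_\infty^{3/2}\|F'\|_{L^2(0,\bar\rho)}. \tag{7}
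$$

The next two proofs use a standard fact. If $q\in C^1(\mathbb T\times[0,T])$, then $\max_xq(x,t)$ is Lipschitz in $t$, and for almost every $t$ its derivative equals $q_t$ at any maximum point.

**Lemma 2 (uniqueness).** *Two solutions with the same data coincide.*

*Proof.* The two solutions have the same $\Psi$. Let $\eta=\theta_1-\theta_2=m_1-m_2$. At a spatial maximum of $\eta$ we have $\rho_1=\rho_2$ and $A\eta\ge0$. At that point (5) gives

$$
\eta_t=-\rho_1(u_1-u_2)=-\rho_1\big(A\eta+B\eta+\Psi(m_1)-\Psi(m_2)\big)\le K\|\rho_1\|_\infty\|\eta\|_\infty .
$$

The same argument applies to $-\eta$. Hence $\|\eta(t)\|_\infty\le C\int_0^t\|\eta\|_\infty\,d\tau$, and $\eta=0$ by Grönwall's inequality. So $\rho_1=\rho_2$, and $u_1=u_2$ by (5). ∎

**Lemma 3 (density bounds).** *There is a constant $\rho_+$, depending only on $\phi$ and the data, such that on $[0,T]$*

$$
\rho_-:=e^{-K\rho_+T}\min\rho_0\le\rho\le\rho_+ .
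$$

*Proof.* Fix $\ell\in(0,1]$ with $\ell^{-\alpha}\ge2c_1K$. Suppose that $x$ is a spatial maximum of $\rho$ and that $\rho(x)\ge2\bar\rho/\ell$. Then

$$
A\rho(x)\ge\int_0^\ell k(z)\big(\rho(x)-\rho(x+z)\big)\,dz\ge\frac{\ell\rho(x)-\bar\rho}{c_1\ell^{1+\alpha}}\ge K\rho(x).
$$

By (6), $\rho_t=-\rho u_x\le0$ at $x$. This proves the upper bound with $\rho_+=\max\{\|\rho_0\|_\infty,2\bar\rho/\ell\}$.

At a spatial minimum $A\rho\le0$, so $\rho_t\ge-K\rho_+\rho$ there. This proves the lower bound. ∎

## 3. The Hölder bound

**Lemma 4 (two-point lemma).** *Let $f\in H^s(\mathbb T)$ and $0<\beta\le\alpha/4$. Suppose that $h=|x-y|>0$ and*

$$
\omega:=f(x)-f(y)=[f]_\beta h^\beta .
$$

*Put $D=Af(x)-Af(y)$. Then, with $C_0$ depending only on $\alpha$ and $c_1$,*

$$
\text{(a) }\ \omega h^{-\alpha}\le16c_1D,\qquad 
\text{(b) }\ -Af(x)\le C_0\beta D,\qquad
\text{(c) }\ \Big|\frac1h\int_y^xAf\Big|\le C_0D .
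$$

*Proof.* Since $A$ commutes with reflection, we may assume $x=y+h$. The deficit

$$
d(z)=\omega-f(x+z)+f(y+z)
$$

is nonnegative, and by (4),

$$
D=\int_0^\infty k(z)\big(d(z)+d(-z)\big)\,dz .
$$

(a) Two consecutive increments of length $h$ cannot both be nearly maximal. Indeed, since $\beta<1/2$,

$$
d(z)+d(z+h)=2\omega-\big(f(y+z+2h)-f(y+z)\big)\ge(2-2^\beta)\omega\ge\omega/2 .
$$

Integrating over $0<z<h$ gives $\int_0^{2h}d\ge h\omega/2$. On $(0,2h)$ we have $k\ge h^{-1-\alpha}/(8c_1)$, and (a) follows.

(b) For $\tau>0$, compare $f(x\pm\tau h)$ with $f(y)$ and use the concavity of $t\mapsto t^\beta$:

$$
\begin{aligned}
f(x+\tau h)+f(x-\tau h)-2f(x)&\le\omega\big((1+\tau)^\beta+|1-\tau|^\beta-2\big)\\
&\le2\omega\big(\max\{1,\tau\}^\beta-1\big).
\end{aligned}
$$

Therefore

$$
-Af(x)\le2c_1\omega h^{-\alpha}\int_1^\infty\frac{\tau^\beta-1}{\tau^{1+\alpha}}\,d\tau=\frac{2c_1\beta}{\alpha(\alpha-\beta)}\,\omega h^{-\alpha}.
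$$

Now use (a) and $\alpha-\beta\ge3\alpha/4$.

(c) Split the integral (4) at $z=h$. At every point, the part with $z>h$ is at most

$$
2c_1[f]_\beta\int_h^\infty z^{\beta-1-\alpha}\,dz=\frac{2c_1}{\alpha-\beta}\,\omega h^{-\alpha}
$$

in absolute value. By (a), this is at most a constant times $D$.

For the part with $z<h$, use the identity

$$
\int_y^x\big(2f(\xi)-f(\xi+z)-f(\xi-z)\big)\,d\xi=\int_0^z\big(d(w)-d(-w)\big)\,dw .
$$

It holds because both sides vanish at $z=0$ and have the same derivative in $z$. For $0<w<h$ we have $\int_w^hk\le c_1w^{-\alpha}/\alpha\le c_1^2hk(w)/\alpha$. So the contribution of $z<h$ to $\int_y^xAf$ is, in absolute value, at most

$$
\int_0^h\big(d(w)+d(-w)\big)\int_w^hk(z)\,dz\,dw\le\frac{c_1^2}{\alpha}\,hD .
$$

This proves (c). ∎

**Proposition 5.** *Let $\beta=\min\{\alpha/4,\ \rho_-/(4C_0\rho_+)\}$. Then for $0\le t\le T$,*

$$
[\rho(t)]_\beta\le\max\big\{\|\rho_0'\|_\infty,\ 96c_1K\rho_+^2/\rho_-\big\}.
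$$

*Proof.* On $\mathbb T$ we have $[f]_\beta\le\|f'\|_\infty$. So the bound holds at $t=0$, and $[\rho(t)]_\beta$ is continuous in $t$. If the bound fails, there are a number $M$ larger than the right side and a first time $t_1>0$ with $[\rho(t_1)]_\beta=M$.

Since $\rho(t_1)$ is periodic and $C^1$, the seminorm is attained. That is, there are $x,y$ with $0<h=|x-y|\le\frac12$ and $\omega:=\rho(x,t_1)-\rho(y,t_1)=Mh^\beta$. Let $x(t),y(t)$ be the particle paths through these points at time $t_1$, and set

$$
Q(t)=\frac{\rho(x(t),t)-\rho(y(t),t)}{|x(t)-y(t)|^\beta}.
$$

By the choice of $t_1$, the left derivative $Q'(t_1)$ is nonnegative.

On the other hand, (6), Lemma 4(b,c) and $\omega\le\rho_+$ give, at time $t_1$,

$$
\begin{aligned}
h^\beta Q'&=-\rho(x)u_x(x)+\rho(y)u_x(y)-\frac{\beta\omega}{x-y}\int_y^xu_x\\
&\le-\rho(y)D-\omega A\rho(x)+\beta\omega\Big|\frac1h\int_y^xA\rho\Big|+3K\rho_+^2\\
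&\le-(\rho_--2C_0\beta\rho_+)D+3K\rho_+^2\\
&\le-\tfrac12\rho_-D+3K\rho_+^2 .
\end{aligned}
$$

By Lemma 4(a), $16c_1D\ge Mh^{\beta-\alpha}\ge M>96c_1K\rho_+^2/\rho_-$. Hence $Q'(t_1)<0$, a contradiction. ∎

## 4. From a Hölder bound to Sobolev bounds

### Dyadic notation

Fix an even $\chi\in C_c^\infty(\mathbb R)$ that is nonincreasing on $[0,\infty)$, equals $1$ on $[-1,1]$, and vanishes outside $(-2,2)$. For $j\in\mathbb Z$, let $S_j$ be the Fourier multiplier $\chi(2^{-j}n)$. For $j\ge0$ put

$$
\Delta_j=S_j-S_{j-1},\qquad T_j=\partial_x\Delta_j,\qquad f_j=\Delta_jf,\qquad f^\flat=S_{j-3}f,\qquad f^\sharp=f-f^\flat .
$$

The low part $f^\flat$ and the high part $f^\sharp$ depend on $j$. The frequencies of $f_j$ satisfy $2^{j-1}<|n|<2^{j+1}$, those of $f^\flat$ satisfy $|n|<2^{j-2}$, and those of $f^\sharp$ satisfy $|n|>2^{j-3}$.

From now on we use the equivalent Sobolev norms

$$
\|f\|_{H^\sigma}^2=|\bar f|^2+\sum_{j\ge0}2^{2\sigma j}\|f_j\|^2 .
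$$

Plancherel's theorem and summation of a geometric series give

$$
\|f_j\|\le\|f^\sharp\|,\qquad 2^j\|f^\sharp\|\le C\|f_x^\sharp\|,\qquad \sum_{j\ge0}2^{2\sigma j}\|f^\sharp\|^2\le C_\sigma\|f\|_{H^\sigma}^2\quad(\sigma>0). \tag{8}
$$

The operators $S_j$ and $T_j$ are convolutions on $\mathbb R$ with $2^j\kappa(2^jz)$ and $2^{2j}\kappa_1(2^jz)$, for fixed Schwartz functions $\kappa$ and $\kappa_1$. In particular the $S_j$ are uniformly bounded on $L^\infty$. We need two further consequences.

First, the commutator $[T_j,a]g=T_j(ag)-aT_jg$ equals

$$
\int_{\mathbb R}2^{2j}\kappa_1(2^jz)\big(a(x-z)-a(x)\big)g(x-z)\,dz .
$$

By Minkowski's inequality,

$$
\|[T_j,a]g\|\le C2^{(1-\gamma)j}[a]_\gamma\|g\|,\qquad 0\le\gamma\le1. \tag{9}
$$

Second, $[S_jf]_\beta\le C[f]_\beta$, and $\|(S_jf)''\|_\infty\le C2^{(2-\beta)j}[f]_\beta$ because $\int\kappa''=0$. So second differences of $S_jf$ with step $z$ are bounded by $C[f]_\beta\min\{z^\beta,2^{(2-\beta)j}z^2\}$. Splitting (4) at $z=2^{-j}$ gives

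$$
\|AS_jf\|_\infty\le C2^{(\alpha-\beta)j}[f]_\beta,\qquad 0<\beta\le\alpha/4. \tag{10}
$$

### One commutator identity

Write $fu=fu^\sharp+u^\flat f^\sharp+u^\flat f^\flat$. The operator $T_j$ annihilates $u^\flat$, $f^\flat$ and $u^\flat f^\flat$. Hence

$$
T_j(fu)=f\,\partial_xu_j+u^\flat\partial_xf_j+[T_j,f]u^\sharp+[T_j,u^\flat]f^\sharp .
$$

Pair this with $f_j$. The second term gives $-\frac12\langle u_x^\flat,f_j^2\rangle$. Bound the two commutators by (9), with exponents $\gamma$ and $1$ respectively, and use (8). For $u\in C^1$ and continuous $f$ with $[f]_\gamma<\infty$, we obtain

$$
-\langle T_j(fu),f_j\rangle\le-\langle f\,\partial_xu_j,f_j\rangle+C\Big(2^{-\gamma j}[f]_\gamma\|u_x^\sharp\|+\|u_x^\flat\|_\infty\|f^\sharp\|\Big)\|f^\sharp\| . \tag{11}
$$

### The energy inequalities

We apply (11) both to (2) and to its Galerkin truncation

$$
\rho_t+P_N(\rho u)_x=0,\qquad u_t+P_N\big(uG+L(\rho u)\big)=0,\qquad G=u_x-L\rho . \tag{12}
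$$

Here $P_N$ is the orthogonal projection onto the frequencies $|n|\le N$, and $\rho,u$ lie in its range. System (12) implies $G_t+P_N(uG)_x=0$. Since $P_N$ is self-adjoint and commutes with $\Delta_j$, both systems give

$$
\tfrac12\tfrac{d}{dt}\|f_j\|^2=-\langle T_j(fu),f_j\rangle\qquad\text{for }f=\rho\text{ and }f=G. \tag{13}
$$

In both systems $\bar\rho$ is constant and $\bar G=0$. Consequently

$$
\Big|\frac{d\bar u}{dt}\Big|=|\langle u-\bar u,G\rangle|\le\|u_x\|_\infty\|G\|_\infty. \tag{14}
$$

Put $Y=1+\|\rho\|_{H^s}^2+\|G\|_{H^r}^2$.

**Proposition 6.** *Let $(\rho,u)\in C([0,T];H^{s'}\times H^{s'+1-\alpha})$, for some $s'>s_*$, solve (2) or (12). Suppose that $Y(0)<\infty$, $\rho\in L^2(0,T;H^{s+\alpha/2})$ and $G\in L^\infty(0,T;H^r)$. Suppose also that, for some $\beta\in(0,\alpha/4]$ and $\Lambda\ge1$,*

$$
\rho\ge\Lambda^{-1},\qquad \|\rho\|_\infty+[\rho]_\beta+\|G\|_\infty\le\Lambda\qquad\text{on }[0,T]. \tag{15}
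$$

*Then (3) holds. Moreover, the inequalities*

$$
\tfrac{d}{dt}\|\rho\|_{H^{1+\alpha/2}}^2+c\|\rho\|_{H^{1+\alpha}}^2\le C\big(1+\|G\|_{H^1}^2\big), \tag{16}
$$

$$
\tfrac{d}{dt}Y+c\|\rho\|_{H^{s+\alpha/2}}^2\le C\big(1+\|u_x\|_\infty\big)Y \tag{17}
$$

*hold in time-integrated form, with $c,C>0$ depending only on $\phi,s,\beta,\Lambda$.*

*Proof.* **Step 1: coercivity.** For $g=\rho_j$, consider the Córdoba–Córdoba expression

$$
E:=gAg-\tfrac12A(g^2)=\tfrac12\int_{\mathbb R}k(z)\big(g(x)-g(x+z)\big)^2dz\ge0 .
$$

Its integral over $\mathbb T$ is $\langle Ag,g\rangle\ge c2^{\alpha j}\|g\|^2$. Also $g^2=S_{j+2}(g^2)$. By (15) and (10),

$$
\begin{aligned}
\langle\rho A\rho_j,\rho_j\rangle&=\langle\rho,E\rangle+\tfrac12\langle AS_{j+2}\rho,\rho_j^2\rangle\\
&\ge\big(c2^{\alpha j}-C2^{(\alpha-\beta)j}\big)\|\rho_j\|^2 .
\end{aligned}\tag{18}
$$

**Step 2: a single block.** Use (13) and (11) with $f=\rho$ and $\gamma=\beta$. In the main term substitute $\partial_xu_j=A\rho_j+B\rho_j+G_j$ and apply (18). In the remainder use

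$$
\|u_x^\sharp\|\le\|(L\rho)^\sharp\|+\|G^\sharp\|,\qquad \|u_x^\flat\|_\infty\le C2^{(\alpha-\beta)j}.
$$

The second bound follows from (10) and the boundedness of $B\rho+G$. The result is

$$
\tfrac{d}{dt}\|\rho_j\|^2+c2^{\alpha j}\|\rho_j\|^2\le C\Big(2^{(\alpha-\beta)j}\|\rho^\sharp\|+2^{-\beta j}\|(L\rho)^\sharp\|+\|G^\sharp\|\Big)\|\rho^\sharp\| . \tag{19}
$$

Next take $f=G$ and $\gamma=0$. Since $[G]_0\le2\|G\|_\infty\le2\Lambda$, we get directly

$$
\tfrac{d}{dt}\|G_j\|^2\le C\Big(\|u_x^\sharp\|+\|u_x\|_\infty\|G^\sharp\|\Big)\|G^\sharp\| . \tag{20}
$$

**Step 3: summation.** Let $q\in\{1,r\}$. Multiply (19) by $2^{(2q+\alpha)j}$ and sum over $j$. By Cauchy–Schwarz and (8), the right sides add up to at most

$$
C\big(\|\rho\|_{H^{q+\alpha-\beta}}+\|G\|_{H^q}\big)\|\rho\|_{H^{q+\alpha}} . \tag{21}
$$

Multiply (20) by $2^{2rj}$ and sum. Since $u_x=L\rho+G$, the right sides add up to at most

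$$
C\|\rho\|_{H^{r+\alpha}}\|G\|_{H^r}+C\big(1+\|u_x\|_\infty\big)\|G\|_{H^r}^2 . \tag{22}
$$

As $r+\alpha=s+\alpha/2$, both (21) and (22) are integrable in time. This justifies summing the time-integrated inequalities. It also shows that

$$
\sum_{j\ge0}\ \sup_{0\le t\le T}\big(2^{2sj}\|\rho_j\|^2+2^{2rj}\|G_j\|^2\big)<\infty .
$$

So the dyadic series of $\rho$ and $G$ converge uniformly in time, in $H^s$ and $H^r$ respectively. Each block is continuous in time. Together with $u_x=L\rho+G$, this proves (3).

Finally, because $\beta>0$ and $\|\rho\|\le\Lambda$, interpolation gives

$$
\|\rho\|_{H^{q+\alpha-\beta}}\le\varepsilon\|\rho\|_{H^{q+\alpha}}+C_\varepsilon\qquad\text{for every }\varepsilon>0 .
$$

Insert this in (21) with $\varepsilon$ small, and use Young's inequality and $\bar\rho\le\Lambda$. We obtain

$$
\tfrac{d}{dt}\|\rho\|_{H^{q+\alpha/2}}^2+c\|\rho\|_{H^{q+\alpha}}^2\le C\big(1+\|G\|_{H^q}^2\big).
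$$

For $q=1$ this is (16). For $q=r$, add the bound (22) for $\frac d{dt}\|G\|_{H^r}^2$ and apply Young's inequality to its first term. This gives (17). ∎

## 5. Proof of Theorem 1

Uniqueness is Lemma 2.

### Local existence

Let $\mu=\min\rho_0$, and let $Y_0$ be the value of $Y$ for the data. Solve the finite-dimensional ODE (12) with data $(P_N\rho_0,P_Nu_0)$. For large $N$, we have $Y\le Y_0$ and $\rho\ge3\mu/4$ at time $0$.

Consider the maximal time interval in $[0,1]$, starting at $0$, on which $Y\le2Y_0$ and $\rho\ge\mu/2$. On it the following hold, with constants independent of $N$.

- By Sobolev embedding, (15) holds with $\beta=\alpha/4$, and $\|u_x\|_\infty\le C\|u_x\|_{H^{s-\alpha}}\le C$.
- By (14), $u$ is bounded in $H^{s+1-\alpha}$. In particular the ODE solution cannot blow up on this interval.
- The product $\rho u$ is bounded in the algebra $H^\sigma$, where $\sigma=\min\{s,s+1-\alpha\}>3/2$. Hence $\|\rho_t\|_\infty\le C\|\rho_t\|_{H^{\sigma-1}}\le C$ and $\|u_t\|_{H^{-1}}\le C$.

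These bounds and (17) give

$$
Y(t)+c\int_0^t\|\rho\|_{H^{s+\alpha/2}}^2\,d\tau\le Y_0+Ct,\qquad \rho\ge\tfrac34\mu-Ct .
$$

Therefore the interval contains $[0,T_0]$, where $T_0>0$ depends only on $\phi$, $s$ and upper bounds for $Y_0$, $|\bar u_0|$ and $1/\mu$.

By the Arzelà–Ascoli theorem and interpolation, a subsequence converges in $C([0,T_0];H^{s'}\times H^{s'+1-\alpha})$ for every $s'<s$. Taking $s'>s_*$ shows that $\rho$, $u$ and $G$ converge uniformly, so the limit solves (2) with data $(\rho_0,u_0)$.

The limit satisfies (15). By weak lower semicontinuity, $\rho\in L^2(0,T_0;H^{s+\alpha/2})$ and $G\in L^\infty(0,T_0;H^r)$. Proposition 6 now shows that (3) holds on $[0,T_0]$.

### Global existence

Let $[0,T_*)$ be the maximal interval of existence in the class (3), and suppose $T_*<\infty$. By Lemma 3, Proposition 5 and (6), condition (15) holds on all of $[0,T_*)$ with fixed $\beta$ and $\Lambda$.

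By (6) and (7),

$$
\|G\|_{H^1}\le C(1+\|\rho\|_{H^1}).
$$

Thus (16) is a linear inequality for $\|\rho\|_{H^{1+\alpha/2}}^2$, and Grönwall's inequality gives

$$
\rho\in L^\infty(0,T_*;H^{1+\alpha/2})\cap L^2(0,T_*;H^{1+\alpha}).
$$

It follows that

$$
u_x=L\rho+G\in L^2(0,T_*;H^1)\subset L^1(0,T_*;L^\infty).
$$

Now (17) bounds $Y$ on $[0,T_*)$, and (14) bounds $|\bar u|$. Also $\rho\ge\Lambda^{-1}$. So the local construction can be restarted at any $t<T_*$ with a lifespan independent of $t$. This extends the solution beyond $T_*$, a contradiction. Hence $T_*=\infty$.

If the data are $C^\infty$, apply the result for every $s$. By uniqueness the solutions coincide, and (2) then gives smoothness in time. This proves Theorem 1. ∎

**Remark.** By (3), $u\in L^2(0,T;H^{s+1-\alpha/2})$, and $s+1-\alpha/2>\alpha+\frac12$. So for almost every $t$ the principal value in (1) converges at every point $x$, and not only in distributions.
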